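\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.8cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Decay of Nambu-Goto Cosmic String Loops with Many Kinks via Massive Kalb-Ramond Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the emission of a Kalb-Ramond field of mass $M$ by Nambu-Goto loops of length $\ell$ with small-scale structure. The left- and right-moving tangent vectors are independent isotropic jump processes with a general distribution of kink sizes. We prove that one explicit integral of this distribution fixes the mean power, up to absolute constants and a term of the size of a single kink collision. For $N$ dilute kinks of size $s$ the radiation efficiency is $(5\pi^3/2)N^2s/(M\ell)$. For dense kinks it becomes logarithmic, with a coefficient that we also find. Hence the known decay time $\propto\ell^2$ does not hold for all $N$. When $\ell$ is comparable to the persistence length, it gives way to a linear law at $N\sim(M\ell)^{2/3}$, and no distribution achieves this with parametrically fewer kinks. Power-law distributions realize every exponent between $1$ and $2$.
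\end{abstract}

\section{Introduction}

Symmetry-breaking phase transitions in the early universe can leave behind networks of cosmic strings \cite{Kibble,VS}. Their observational signals depend on how loops lose energy. Loops that emit few massive particles survive long enough to radiate gravitational waves, while efficient particle emission suppresses this signal \cite{ASV}.

Lattice simulations of the Abelian Higgs model show both behaviours. Loops prepared from a few straight segments decay in a time $\tau^*\propto\ell^2$, whereas loops extracted from networks have $\tau^*\propto\ell$ \cite{MPSV,HLUU,BCFL}. The energy released at a cusp corresponds to $\tau^*\propto\ell^{3/2}$ \cite{OBP}.

Analytic work has treated cusps, kinks and kink collisions one at a time \cite{Vachaspati,LS,LHV}. Rybak \cite{Rybak} derived the flux of a massive Kalb-Ramond field from a Nambu-Goto loop and fitted numerical mode sums for two families. The fitted efficiencies are $\Gamma\propto(M\ell)^{-0.98}$ for the cuspless loop of Ref.~\cite{GV} and $\Gamma\propto(M\ell)^{-0.53}$ for Burden's loops \cite{Burden}. That work also states that the number of kinks changes only the prefactor of $\tau^*\propto\ell^2$. Most recently, Park and Rius \cite{PR} estimated scalar emission from each type of feature. They suggested that the power may reach the tension if kinks are numerous and the radius of curvature approaches the core width.

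Strings in a network are expected to carry many weak kinks \cite{CK}, and small-scale structure breaks a cusp into many smaller ones \cite{SO,DPR}. The gravitational power of loops with many kinks was studied in Ref.~\cite{Bohe}. For massive radiation, we know of no calculation that includes both the interference between kinks and the near-coincidences of the two tangent vectors. Both effects turn out to be essential. The interference is analogous to the Landau-Pomeranchuk-Migdal effect \cite{LP,Migdal}, with $M$ in the role of the plasma frequency \cite{TM}, and we borrow this physical picture.

In this paper, we solve the problem for random loops with a general distribution of kinks. Section~\ref{s:model} defines the ensemble. Section~\ref{s:green} reduces the spectrum to a linear equation on the Kibble-Turok sphere and estimates its solution. Section~\ref{s:rad} derives the general law \eqref{main}, the sharp asymptotics \eqref{dilute}, \eqref{dense} and \eqref{levy}, and the threshold \eqref{threshold} for linear decay. It also gives a bound, Eq.~\eqref{prob}, for individual loops. Section~\ref{s:disc} treats scalar radiation and the limitations of the model.

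We work in flat space with signature $(+,-,-,-)$. The notation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants are absolute, except that for power laws they may depend on the exponent. The notation $a\simeq b$ means $a/b\to1$.

\section{Effective model of loops with many kinks}\label{s:model}

In this section, we write the radiated power in terms of left and right movers and introduce the ensemble of loops.

\subsection{Radiation in terms of left and right movers}

We take the action of Ref.~\cite{Rybak},
\begin{multline}
S=-\mu\int d\mathcal{A}-2\pi\eta\int B_{\mu\nu}d\sigma^{\mu\nu}\\
+\int\Big(\frac{H^{\mu\nu\lambda}H_{\mu\nu\lambda}}{6}-\frac{M^2B^{\mu\nu}B_{\mu\nu}}{2}\Big)d^4x ,
\end{multline}
where $d\mathcal{A}$ is the worldsheet area element. As in that work, back-reaction is neglected. A loop is then $\mathbf{X}=[\mathbf{X}_+(\tau+\sigma)+\mathbf{X}_-(\tau-\sigma)]/2$, where $\mathbf{X}_\pm$ are closed unit-speed curves of length $\ell$.

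The emitted frequencies are $\omega=4\pi n/\ell>M$. We put $k=\sqrt{\omega^2-M^2}$ and $\gamma=\omega/M$. The flux of Ref.~\cite{Rybak} can be written as
\begin{equation}
\frac{dP}{d\Omega}=\sum_n2\omega kJ^*_{\mu\nu}J^{\mu\nu},\quad
J^{\mu\nu}=\frac{\eta\ell}{4}\big(I_+^\mu I_-^\nu-I_+^\nu I_-^\mu\big),
\end{equation}
with $I_\pm^\mu=\ell^{-1}\int_0^\ell X_\pm'^\mu e^{ik\cdot X_\pm/2}d\sigma$ and $X_\pm^0=\sigma$.

We choose the $z$ axis along $\mathbf{k}$ and define, for a unit vector $\be$,
\begin{equation}
h(\be)=\tfrac12(\omega-ke_z),\qquad \mathbf{g}(\be)=(e_x,e_y,e_z/\gamma).
\end{equation}
Eliminating $I^0_\pm$ by $k\cdot I_\pm=0$, we find the radiation efficiency $\Gamma=P/\eta^2$:
\begin{gather}
\Gamma=\frac{\ell^2}{4}\sum_n\omega k\int d\Omega\,|\mathbf{I}_+\times\mathbf{I}_-|^2,\label{Gamma}\\
\mathbf{I}_\pm=\frac1\ell\int_0^\ell\mathbf{g}(\mathbf{X}_\pm')\,e^{i\phi_\pm}d\sigma,\quad
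\phi_\pm(\sigma)=\int_0^\sigma h(\mathbf{X}'_\pm)\,d\sigma'.\nonumber
\end{gather}

\subsection{Ensemble of closed loops}

We measure a kink by the chord $s=|\be'-\be|$ between the tangents on its two sides. Let $\nu(ds)$ be the number of kinks of size $s$ per unit length. It can be any nonzero measure on $(0,\sqrt2]$ for which
\begin{equation}
\xi^{-1}=\tfrac12\int s^2\nu(ds)<\infty .
\end{equation}
The total number of kinks may be infinite.

The tangent $\be(\sigma)$ starts uniformly on the sphere and jumps at the rate $\nu$, with a uniformly distributed azimuth. Then $\E\,\be(\sigma)\cdot\be(0)=e^{-\sigma/\xi}$, so $\xi$ is the persistence length. We assume throughout that
\begin{equation}\label{assume}
M\ell\ge4\pi,\qquad M\xi\ge2 .
\end{equation}

To close the curve $\mathbf{X}(\sigma)=\int_0^\sigma\be\,d\sigma'$, we stop at the first $\sigma_*$ for which $\sigma_*+|\mathbf{X}(\sigma_*)|=\ell$ and return to the origin along a straight line. The curve has length exactly $\ell$, and $\ell/2\le\sigma_*\le\ell$. We write
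\begin{equation}
\bar\ell=\E\sigma_*,\qquad \ell_e=\bar\ell^{\,2}/\ell\in[\ell/4,\ell].
\end{equation}
The movers $\mathbf{X}_\pm$ are independent copies of this curve, so every realization is an exact periodic Nambu-Goto solution. Without jumps, the construction gives the loops of Ref.~\cite{GV} with a random angle.

The law of each mover is invariant under O(3). Hence $\E[I_iI_j^*]$ is diagonal, with entries $(T_\perp/2,T_\perp/2,T_\parallel)$. Averaging Eq.~\eqref{Gamma} gives
\begin{equation}\label{mean}
\bar\Gamma\equiv\E\Gamma=\pi\ell^2\sum_n\omega k\,Q(T_\perp,T_\parallel),
\end{equation}
where $Q(a,b)=a^2/2+2ab$. We define the decay time as energy over mean power, $\tau^*=\mu\ell/(\eta^2\bar\Gamma)$.

The distribution will enter through
\begin{equation}\label{Lambda}
\Lambda(\theta)=\int\min\Big(1,\frac{s^2}{\theta^2}\Big)\nu(ds),
\end{equation}
which measures the rate at which the tangent leaves a cone of opening $\theta$. The function $\Lambda$ is nonincreasing, $\theta^2\Lambda$ is nondecreasing, and $\Lambda(1)\le M$ by Eq.~\eqref{assume}. We also need
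\begin{equation}\label{Lt}
\tilde\Lambda(\theta)=\int_\theta^\infty\Lambda(t)\frac{dt}{t}.
\end{equation}
For $\theta\le1$ it satisfies $\Lambda/2\le\tilde\Lambda\lesssim(1+|\ln\theta|)\Lambda$.

\section{Green function and spectrum of a single mover}\label{s:green}

Here we express $T_\perp$ and $T_\parallel$ through the Green function of the tangent process. We then obtain bounds that are uniform in $\nu$, together with the small-angle limit.

\subsection{Green function on the Kibble-Turok sphere}

Let $\langle\cdot\rangle$ be the normalized average over the sphere, $\langle f,g\rangle=\langle f^*g\rangle$ and $\|f\|^2=\langle f,f\rangle$. The tangent process is generated by $-\cL$, where
\begin{equation}
\cL f=\int\nu(ds)\,(f-A_sf)
\end{equation}
and $A_s$ averages over the circle $|\be'-\be|=s$. The associated quadratic form is
\begin{equation}
\cE(f)=\langle f,\cL f\rangle=\tfrac12\int\nu(ds)\,\big\langle|f(\be')-f(\be)|^2\big\rangle .
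\end{equation}
We write $\cE(f,g)=\langle f,\cL g\rangle$.

On the multipole $l\ge1$, the eigenvalue of $\cL$ is
\begin{equation}\label{eig}
\lambda_l=\int\nu(ds)\big[1-P_l(1-s^2/2)\big]\asymp\Lambda(1/l).
\end{equation}
The upper bound follows from $|P_l|\le1$ and $|P_l'|\le l(l+1)/2$. The lower bound follows from Martin's inequality $|P_l(\cos u)|\le[1+l(l+1)\sin^2u]^{-1/4}$ \cite{Martin} and $s\le\sqrt2$.

Since $h\ge M^2/(4\omega)>0$, the equation
\begin{equation}\label{green}
(\cL-ih)\,\mathbf{f}=\mathbf{g}
\end{equation}
has a unique solution. For $\cL=0$ it is $\mathbf{f}_0=i\mathbf{g}/h$. We define the spectral densities
\begin{equation}
S_\perp=2\cE(f_x)+2\cE(f_y),\qquad S_\parallel=2\cE(f_z).
\end{equation}

To relate them to the closed curve, we use a martingale decomposition of the kind employed in Ref.~\cite{KV}. Dynkin's formula for $\mathbf{f}(\be(\sigma))e^{i\phi(\sigma)}$ and Eq.~\eqref{green} give
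\begin{equation}\label{mart}
\int_0^{\sigma_*}\!\mathbf{g}\,e^{i\phi}d\sigma=\mathbf{f}(\be(0))-\mathbf{f}(\be(\sigma_*))e^{i\phi(\sigma_*)}+\mathbf{m}(\sigma_*).
\end{equation}
Here $\mathbf{m}$ is a martingale with jumps $e^{i\phi}[\mathbf{f}(\be')-\mathbf{f}(\be)]$.

The stopping rule is rotationally invariant. Therefore $\be(\sigma_*)$, the direction of the closing segment, and $\be(\sigma)$ conditioned on $\sigma<\sigma_*$ are all uniformly distributed. It follows that $\E|m_j(\sigma_*)|^2=2\bar\ell\,\cE(f_j)$. It also follows that Eq.~\eqref{mart} extends from spherical polynomials to the whole domain of $\cL$.

The closing segment adds a term of modulus at most $2|\mathbf{f}_0|$. The triangle inequality then gives, for $a=\perp,\parallel$,
\begin{equation}\label{TS}
\Big|\ell\sqrt{T_a}-\sqrt{\bar\ell S_a}\Big|\le2\|\mathbf{f}\|+2\|\mathbf{f}_0\| .
\end{equation}
The identity \eqref{mart} with $h=0$ and $\mathbf{f}=\xi\be$ shows that $\ell-\bar\ell\le2\xi+\sqrt{2\xi\ell}$. Thus $\ell_e\simeq\ell$ for long loops.

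\subsection{Bounds on the spectrum}\label{s:bounds}

We associate an angle $\theta\in(0,1]$ with each frequency by
\begin{equation}\label{w}
\frac1\omega=w(\theta)\equiv\min\Big(\frac{\theta}{M},\frac{\theta^2}{\Lambda(\theta)}\Big).
\end{equation}
Thus $\theta\ge1/\gamma$ and $\Lambda(\theta)\le\omega\theta^2$, and at least one of these is an equality. We will prove that
\begin{gather}
\frac{\Lambda(\theta)}{\omega^2}\lesssim S_\perp\le S_\perp+S_\parallel\lesssim\frac{\tilde\Lambda(\theta)}{\omega^2},\label{Sbound}\\
\|\mathbf{f}\|^2+\|\mathbf{f}_0\|^2\lesssim\frac{1+\ln\gamma}{\omega^2}.\label{fbound}
\end{gather}

Let $p=|\be-\hat{\mathbf{z}}|$. A cap of radius $p$ has measure $p^2/4$, and
\begin{equation}
h=\frac{\omega-k}{2}+\frac{kp^2}{4}\asymp\omega(\gamma^{-2}+p^2),\quad|\mathbf{g}|\lesssim\gamma^{-1}+p .
\end{equation}
We use the norm $\tn{y}^2=\cE(y)+\langle y,hy\rangle$, which obeys $\tn{y}^2\le\sqrt2\,|\langle y,(\cL-ih)y\rangle|$.

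\emph{An uncertainty inequality.} For any $y$,
\begin{equation}\label{unc}
\omega\theta^2\|y\|^2\lesssim\tn{y}^2 .
\end{equation}
This is immediate if $\theta=1/\gamma$. Otherwise $\Lambda(\theta)=\omega\theta^2$, and we split $y=y_<+y_>$ at the multipole $1/\theta$. Equation~\eqref{eig} gives $\omega\theta^2\|y_>\|^2\lesssim\cE(y)$. The addition theorem gives $\sup|y_<|\le2\|y\|/\theta$, so the norm of $y_<$ on the cap $p\le\theta/2$ is at most $\|y\|/2$. Outside this cap $h\gtrsim\omega\theta^2$. These three facts prove Eq.~\eqref{unc}.

\emph{Upper bound.} We treat one component at a time and write $f=f_1+y$, with $f_1=ig/(h+\delta)$ and a constant $\delta\ge0$. Then
\begin{equation}\label{yeq}
(\cL-ih)y=-\cL f_1-i\delta f_1 .
\end{equation}
Pairing this with $y$ and taking the real part, we obtain
\begin{equation}\label{linear}
\cE(f)=\cE(f_1)+\mathrm{Re}\,\cE(y,f_1)+\delta\,\mathrm{Im}\langle y,f_1\rangle .
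\end{equation}

Now choose $\delta\asymp\Lambda(\theta)$. Then $h+\delta\asymp\omega(\theta+p)^2$, and
\begin{equation}\label{point}
|f_1|\lesssim\frac{1}{\omega(\theta+p)},\qquad|\nabla f_1|\lesssim\frac{1}{\omega(\theta+p)^2}.
\end{equation}
For a jump $s\le\theta$, the gradient bound gives $\langle|f_1(\be')-f_1(\be)|^2\rangle\lesssim s^2/(\omega\theta)^2$. For $s>\theta$ we use the gradient bound where $p>2s$ and the bound on $|f_1|$ elsewhere. The result is of order $[1+\ln(s/\theta)]/\omega^2$ at most. Integrating over $\nu$ yields
\begin{equation}\label{Ef1}
\cE(f_1)\lesssim\tilde\Lambda(\theta)/\omega^2 .
\end{equation}

By Eq.~\eqref{unc}, $\langle y,(h+\delta)y\rangle\lesssim\tn{y}^2$. Therefore
\begin{equation}\label{dterm}
\delta|\langle y,f_1\rangle|\lesssim\delta\,\tn{y}\Big\langle\frac{|f_1|^2}{h+\delta}\Big\rangle^{1/2}\!\lesssim\frac{\delta\,\tn{y}}{\omega^{3/2}\theta}\lesssim\frac{\sqrt\Lambda}{\omega}\tn{y}.
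\end{equation}
Equations \eqref{yeq}, \eqref{Ef1} and \eqref{dterm} imply
\begin{equation}\label{ybound}
\tn{y}^2\lesssim\tilde\Lambda(\theta)/\omega^2,
\end{equation}
which proves the upper bound in Eq.~\eqref{Sbound}.

Moreover, $\|y\|^2\lesssim\tilde\Lambda/(\omega^3\theta^2)\lesssim(1+\ln\gamma)/\omega^2$. Direct integration gives the same bound for $\|f_1\|^2$ and $\|f_0\|^2$. This proves Eq.~\eqref{fbound}.

\emph{Lower bound.} Fix a nonzero smooth function $b\ge0$ supported in $[1/4,1]$. Set $\chi=e_x\,b(p^2/\theta^2)$ and $\psi=\chi/h$. On their support $h\asymp\omega\theta^2$, so that
\begin{equation}
\langle\psi,g_x\rangle\asymp\theta^2/\omega,\qquad\cE(\psi)\lesssim\Lambda(\theta)/\omega^2 .
\end{equation}

Since $p^2=2(1-e_z)$, the function $\chi$ is the derivative of a function $\tilde\chi$ along rotations about the $y$ axis. We can take $\tilde\chi$ supported in $p\le\theta$, with $|\tilde\chi|\lesssim\theta^2$. The multipole components thus satisfy $\chi_0=0$ and $\|\chi_l\|\le l\|\tilde\chi_l\|$.

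Equation~\eqref{eig} and the monotonicity properties of $\Lambda$ give $\lambda_l^{-1}\lesssim[1+(l\theta)^{-2}]/\Lambda(\theta)$. Hence
\begin{equation}
\sum_{l\ge1}\frac{\|\chi_l\|^2}{\lambda_l}\lesssim\frac{\|\chi\|^2+\theta^{-2}\|\tilde\chi\|^2}{\Lambda}\lesssim\frac{\theta^4}{\Lambda}.
\end{equation}
Pairing Eq.~\eqref{green} with $\psi$ gives $\langle\psi,g_x\rangle=\cE(\psi,f_x)-i\langle\chi,f_x\rangle$. By the Cauchy-Schwarz inequality,
\begin{equation}
\frac{\theta^2}{\omega}\lesssim\sqrt{\cE(f_x)}\Big(\frac{\sqrt\Lambda}{\omega}+\frac{\theta^2}{\sqrt\Lambda}\Big)\le2\sqrt{\cE(f_x)}\,\frac{\theta^2}{\sqrt\Lambda}.
\end{equation}
This is the lower bound in Eq.~\eqref{Sbound}.

\subsection{Small-angle limit}\label{s:small}

For sharp constants we consider two families. The first is the power law
\begin{equation}\label{power}
\nu(ds)=\frac{\kappa\,ds}{c_\alpha s^{1+\alpha}},\qquad c_\alpha=\int_0^\infty\frac{1-J_0(s)}{s^{1+\alpha}}ds,
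\end{equation}
with $0<\alpha<2$. The second consists of kinks of one size $s$ at the rate $\rho$, for which we set $\alpha=2$ and $\kappa=\rho s^2/4$. In both cases we define
\begin{equation}\label{scales}
\vartheta=\Big(\frac{4\kappa}{\omega}\Big)^{\frac1{2+\alpha}},\quad r=\frac{\kappa}{\vartheta^\alpha}=\frac{\omega\vartheta^2}{4},\quad m=\frac{M}{\omega\vartheta}.
\end{equation}

Take any sequence with $\vartheta\to0$ along which $m$ has a finite limit. For the second family, require also $s/\vartheta\to0$. We claim that
\begin{equation}\label{planarS}
S_a=\frac{8r}{\pi\omega^2}\big[\Sigma_a(m)+o(1)\big],
\end{equation}
where $\Sigma_a$ is determined by the planar equation
\begin{equation}\label{planar}
\big[(-\Delta)^{\alpha/2}-i(m^2+z^2)\big]\mathbf{F}=(z_1,z_2,m),\quad\mathbf{z}\in\mathbb{R}^2 .
\end{equation}
Namely, $\Sigma_\perp$ is the sum of $\int|(-\Delta)^{\alpha/4}F_j|^2d^2z$ over $j=1,2$, and $\Sigma_\parallel$ is the same integral for $j=3$.

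The relevant solution is $\mathbf{F}=i(z_1,z_2,m)/(1+m^2+z^2)+\mathbf{Y}$. Here $\mathbf{Y}$ lies in the space $V$ of functions with $(1+|z|)Y\in L^2$ and $(-\Delta)^{\alpha/4}Y\in L^2$. The planar version of Eq.~\eqref{unc} makes the problem coercive in $V$, including at $m=0$. The solution therefore exists and is unique by the Lax-Milgram theorem.

To prove Eq.~\eqref{planarS}, note that $\theta\asymp\vartheta$ along the sequence, so we may take $\delta=r$. Use polar coordinates with $|\mathbf{z}|=p/\vartheta$, in which the measure is exactly $\vartheta^2d^2z/4\pi$, and rescale $f=\vartheta F/r$. Then $h/r\to m^2+z^2$ and $\mathbf{g}/\vartheta\to(z_1,z_2,m)$ smoothly on compact sets.

On a smooth function of compact support, $\cL/r$ converges to $(-\Delta)^{\alpha/2}$ in $L^2$. For jumps smaller than $R\vartheta$ this follows from Taylor's formula. The remaining jumps have total rate $O(rR^{-\alpha})$, and $R$ can be taken arbitrarily large.

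By Eqs.~\eqref{unc} and \eqref{ybound}, the rescaled $y$ is bounded in $L^2$ with weight $1+|z|$, and its quadratic form is bounded. Every weak limit thus lies in $V$ and solves the planar version of Eq.~\eqref{yeq} against smooth functions of compact support. These functions are dense in $V$, so the limit is $Y$.

Finally, Eq.~\eqref{linear} is linear in $y$. Split $f_1$ with a smooth cutoff at $p\sim R\vartheta$. The inner part passes to the limit. The outer part obeys Eq.~\eqref{point} with $\theta$ replaced by $R\vartheta$, so its relative contribution is $O(R^{-\alpha/2})$ by the estimates \eqref{Ef1} and \eqref{dterm}. Equation~\eqref{linear} also holds in the plane, and letting $R\to\infty$ proves Eq.~\eqref{planarS}.

For $\alpha=2$ and $m=0$ the solution is elementary. We have $F_3=0$ and $F_j=z_ju(z^2)/z^2$ for $j=1,2$, with $-4u''-iu=1$. This gives
\begin{equation}
u(t)=i\big[1-\exp(-e^{-i\pi/4}t/2)\big],
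\end{equation}
and hence
\begin{equation}\label{migdal}
\Sigma_\perp(0)=4\pi\int_0^\infty|u'|^2dt=\sqrt2\,\pi,\qquad\Sigma_\parallel(0)=0 .
\end{equation}
This is Migdal's spectrum in the limit of strong suppression \cite{Migdal}.

\section{Radiation}\label{s:rad}

We now sum over harmonics, first for a general distribution and then for the two families above.

\subsection{Radiation for a general distribution of kinks}

Replacing $\ell^2T_a$ by $\bar\ell S_a$ in Eq.~\eqref{mean} defines the bulk efficiency
\begin{equation}\label{bulk}
\Gamma_b=\frac{\pi\ell_e}{\ell}\sum_n\omega k\,Q(S_\perp,S_\parallel).
\end{equation}
From Eq.~\eqref{w}, $1\le d\ln w/d\ln\theta\le4$. Hence $\Lambda(\theta)$ and $\tilde\Lambda(\theta)$ change by bounded factors when $\omega$ is doubled. The harmonics are at most $M$ apart, so sums are comparable to integrals. Equation~\eqref{Sbound} then gives
\begin{equation}\label{sandwich}
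\ell\int_0^1\Lambda^2w\frac{d\theta}{\theta}\lesssim\Gamma_b\lesssim\ell\int_0^1\tilde\Lambda^2w\frac{d\theta}{\theta}.
\end{equation}

The two sides are comparable by a Hardy inequality. Indeed, the Cauchy-Schwarz inequality gives
\begin{equation}
\Big(\int_\theta^1\Lambda\frac{dt}{t}\Big)^2\le2\int_\theta^1\Lambda(t)^2\sqrt{\frac t\theta}\,\frac{dt}{t},
\end{equation}
and $w(\theta)\le w(t)\theta/t$ for $\theta\le t$ gives
\begin{equation}
\int_0^tw(\theta)\sqrt{\frac t\theta}\,\frac{d\theta}{\theta}\le2w(t).
\end{equation}
The remaining part of $\tilde\Lambda$ is $\tilde\Lambda(1)\lesssim\Lambda(1)$, which is controlled by the interval $[1/2,1]$. Thus $\Gamma_b\asymp\cW$, where
\begin{equation}\label{W}
\cW=\ell\int_0^1\Lambda(\theta)\min\Big(\frac{\Lambda(\theta)}{M},\,\theta\Big)d\theta .
\end{equation}

It remains to account for the closure of the loop. By Eq.~\eqref{fbound}, the right-hand side of Eq.~\eqref{TS} is at most of order $\Delta_\omega=(1+\ln\gamma)^{1/2}/\omega$. Its weight in the sum is
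\begin{equation}
\ell^{-2}\sum_n\omega k\,\Delta_\omega^4\lesssim\frac{1}{M\ell}.
\end{equation}
Since $Q$ is a quartic polynomial in $\sqrt{T_a}$, H\"older's inequality gives
\begin{equation}\label{error}
|\bar\Gamma-\Gamma_b|\lesssim(M\ell)^{-1/4}\Big(\cW+\frac1{M\ell}\Big)^{3/4}
\end{equation}
for finite $\cW$. In addition, $\ell^4T_\perp^2\ge(\bar\ell S_\perp)^2/8-C\Delta_\omega^4$ holds term by term, even if $\cW=\infty$.

We arrive at our main result. \emph{There are absolute constants $c,C>0$ such that, for every distribution $\nu$ and all $M$ and $\ell$ satisfying Eq.~\eqref{assume},}
\begin{equation}\label{main}
c\,\cW-\frac{C}{M\ell}\le\bar\Gamma\le C\,\cW+\frac{C}{M\ell}.
\end{equation}
\emph{Moreover, $\bar\Gamma\simeq\Gamma_b$ whenever $\cW$ is finite and $M\ell\,\cW\to\infty$.}

The first entry of the minimum in Eq.~\eqref{W} describes kinks that radiate independently, and the second describes their destructive interference. One consequence is that the mean power is finite if and only if $\int s^2|\ln s|\,\nu(ds)<\infty$.

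\subsection{Massive gauge radiation from loops with equal kinks}

Let all kinks have size $s$ and rate $\rho$, so that $\xi=2/(\rho s^2)$. We define
\begin{equation}
N=\rho\bar\ell,\qquad x=\frac{\rho}{Ms}.
\end{equation}
Here $N$ is the mean number of kinks per mover, apart from the two at the closing segment. Integrating Eq.~\eqref{W} gives
\begin{equation}\label{Weq}
\cW\asymp Ns^2\ln(1+x).
\end{equation}

\emph{Dilute kinks.} Suppose that $x\to0$ and $N^2s\to\infty$. Then $M\ell\,\cW\asymp N^2s$, so $\bar\Gamma\simeq\Gamma_b$.

Setting $\delta=0$ in Eq.~\eqref{yeq} gives $\cE(f)=\cE(f_0)-\cE(y)$ and $\tn{y}^2\le2\cE(f_0)$. Since $\cL\le2\rho$ and $h\ge M^2/4\omega$, we have $\cE(y)\le16\rho\omega M^{-2}\cE(f_0)$. In terms of $q=ks/M$, this reads
\begin{equation}\label{BH}
1-16x(q+s)\le\frac{\cE(f)}{\cE(f_0)}\le1 .
\end{equation}

To evaluate $\cE(f_0)$, write $H=2h$, and let $\Delta$ denote the change across a kink. Then $|\Delta(\mathbf{g}/H)|^2=s^2/(HH')$ and $\Delta(g_z/H)=(M/k)\Delta(1/H)$. With a Feynman parameter $t$ and $a=t(1-t)$,
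\begin{equation}
\Big\langle\frac1{H^2}\Big\rangle=\frac1{M^2},\qquad\Big\langle\frac1{HH'}\Big\rangle=\frac1{M^2}\int_0^1\frac{dt}{1+aq^2}.
\end{equation}
The spectral densities of $\mathbf{f}_0$ are therefore $4\rho\Phi_a(q)/k^2$, where
\begin{equation}\label{Phi}
\Phi_\perp=\int_0^1\frac{(1-2a)q^2}{1+aq^2}dt,\qquad\Phi_\parallel=\int_0^1\frac{2aq^2}{1+aq^2}dt .
\end{equation}

The function $Q(\Phi_\perp,\Phi_\parallel)/q^2$ is $O(q^2)$ at small $q$ and $O(q^{-2}\ln^2q)$ at large $q$. By Eq.~\eqref{BH} and dominated convergence, the Riemann sum \eqref{bulk} becomes
\begin{equation}
\Gamma_b\simeq\frac{4\ell_e\rho^2s}{M}K,\qquad K=\int_0^\infty Q(\Phi_\perp,\Phi_\parallel)\frac{dq}{q^2}.
\end{equation}
Integrating over $q$ first, we find
\begin{equation}
K=\frac\pi2\int_0^1\!\!\int_0^1\frac{\frac12+a+a'-6aa'}{\sqrt{aa'}\,(\sqrt a+\sqrt{a'})}\,dt\,dt' .
\end{equation}
The substitution $t=(1-\cos u)/2$ turns this into $K=4\pi\big(\frac12K_{00}+\frac12K_{20}-\frac38K_{22}\big)$, with
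\begin{equation}
K_{ij}=\int_0^{\pi/2}\!\!\int_0^{\pi/2}\frac{\sin^iu\,\sin^ju'}{\sin u+\sin u'}\,du\,du' .
\end{equation}

Integrating over $u'$ and putting $\sin u=1/\cosh v$ gives
\begin{equation}
K_{i0}=\int_0^\infty\frac{v\,dv}{\sinh v\,\cosh^iv}.
\end{equation}
Thus $K_{00}=\pi^2/4$, $K_{20}=\pi^2/4-\pi/2$ and $K_{40}=\pi^2/4-7\pi/12$. Polynomial division gives $K_{22}=K_{40}-\pi/12$. Hence $K=5\pi^3/8$, and
\begin{equation}\label{dilute}
\bar\Gamma\simeq\frac{5\pi^3}{2}\,\frac{N^2s}{M\ell},\qquad\tau^*\simeq\frac{2\mu M\ell^2}{5\pi^3\eta^2N^2s}.
\end{equation}
This proves the quadratic law in the dilute regime and determines its prefactor.

The same calculation covers the loops of Ref.~\cite{GV}. For them $\ell^2|I_j|^2=|\Delta f_{0,j}|^2[2-2\cos(\ell h/2)]$ with $s=2$. The cosine averages out as $M\ell\to\infty$ by the Riemann-Lebesgue lemma. Thus the average over the angle of the loop is Eq.~\eqref{dilute} with $N=s=2$, namely $\bar\Gamma\simeq20\pi^3/(M\ell)$.

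\emph{Dense kinks.} Now let $x\to\infty$ and $M\xi\to\infty$, with $\ell/\xi$ bounded below. Again $\bar\Gamma\simeq\Gamma_b$. Define
\begin{equation}
\omega_1=(M^4/\kappa)^{1/3},\qquad\omega_2=\rho/s^2,
\end{equation}
so that $\omega_2/\omega_1\asymp x^{4/3}$.

For $R\omega_1<\omega<\omega_2/R$ with large $R$, the quantities $\vartheta$, $m$ and $s/\vartheta$ are all small. Equations \eqref{planarS} and \eqref{migdal} hold along every sequence on which these quantities tend to zero. They therefore hold uniformly in this window as $R\to\infty$, and give
\begin{equation}
Q(S_\perp,S_\parallel)\simeq16\kappa/\omega^3 .
\end{equation}
Each logarithmic frequency interval thus contributes $4\kappa\ell_e$ to $\Gamma_b$.

By Eq.~\eqref{Sbound}, $\omega^2Q$ is at most of order $\kappa^2\omega^2/M^4$ below $\omega_1$ and $\kappa/\omega$ between $\omega_1$ and $\omega_2$. Above $\omega_2$ it is at most of order $\rho^2[1+\ln(\omega/\omega_2)]^2/\omega^2$. All frequencies outside the window therefore contribute $O(\kappa\ell\ln R)$. Letting $x\to\infty$ and then $R\to\infty$, we obtain
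\begin{equation}\label{dense}
\bar\Gamma\simeq\frac{8\ell_e}{3\xi}\ln\frac{\rho}{Ms}.
\end{equation}
The mass now enters only through the logarithm.

\emph{Threshold for linear decay.} Take $\ell\asymp\xi$, so that $s\asymp N^{-1/2}$. For large $N$ and $M\ell$, Eqs.~\eqref{main} and \eqref{Weq} give
\begin{equation}\label{threshold}
\tau^*\asymp\frac{\mu}{\eta^2}\,\frac{\ell}{\ln\big[1+N^{3/2}/(M\ell)\big]}.
\end{equation}
The decay time is quadratic in $\ell$ only for $N\ll(M\ell)^{2/3}$. Beyond this value it is linear, up to a logarithm. At the threshold the kinks are a distance of order $(M\ell)^{1/3}/M$ apart, which is much larger than $1/M$.

No other distribution reaches this regime with fewer kinks. If $\nu$ has total rate $\rho$ and root mean square size $s$, then $\Lambda(\theta)\le\rho\min(1,s^2/\theta^2)$. Since $\cW$ increases with $\Lambda$, it is largest for equal kinks. Thus, for $\ell\asymp\xi$ and large $M\ell$, an efficiency $\bar\Gamma\gtrsim1$ requires $N\gtrsim(M\ell)^{2/3}$.

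\subsection{Massive gauge radiation from loops with a power law of kinks}

For the distribution \eqref{power}, $\Lambda(\theta)\asymp\kappa\theta^{-\alpha}$ on $(0,1]$. We keep the statistical shape of the loop fixed, which means that $\kappa\ell$ is constant, and let $M\ell\to\infty$. Equation~\eqref{W} gives
\begin{equation}
\cW\asymp\kappa\ell\times\begin{cases}\kappa/M,&0<\alpha<\frac12,\\(\kappa/M)\ln(M/\kappa),&\alpha=\frac12,\\(\kappa/M)^\zeta,&\frac12<\alpha<2,\end{cases}
\end{equation}
where $\zeta=(2-\alpha)/(1+\alpha)$. For $\alpha<1/2$ and sufficiently large $\kappa\ell$, Eq.~\eqref{main} gives $\tau^*\asymp\ell^2$ at fixed $M$, $\mu$ and $\eta$.

For $\alpha>1/2$ we have $\zeta<1$, so $\bar\Gamma\simeq\Gamma_b$. We insert Eq.~\eqref{planarS} into Eq.~\eqref{bulk} and change variables using
\begin{equation}
\omega\vartheta^4=4\kappa\Big(\frac{4\kappa m}{M}\Big)^{\zeta},\qquad\Big|\frac{d\omega}{\omega}\Big|=\frac{2+\alpha}{1+\alpha}\frac{dm}{m}.
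\end{equation}
Since $\theta\asymp\vartheta\max(1,m)$, Eq.~\eqref{Sbound} bounds the integrand by a multiple of $m^{\zeta-1}\min(1,m^{-4\alpha/2})$. This is integrable because $0<\zeta<2\alpha$. Dominated convergence then gives
\begin{gather}
\bar\Gamma\simeq C_\alpha\,\kappa\ell_e\Big(\frac{4\kappa}{M}\Big)^{\frac{2-\alpha}{1+\alpha}},\qquad\tau^*\propto\ell^{\frac{3}{1+\alpha}},\label{levy}\\
C_\alpha=\frac{4(2+\alpha)}{\pi^2(1+\alpha)}\int_0^\infty m^{\zeta-1}Q\big(\Sigma_\perp(m),\Sigma_\parallel(m)\big)\,dm .\nonumber
\end{gather}
The constant $C_\alpha$ is finite and positive by Eq.~\eqref{Sbound}.

As $\alpha$ increases from $1/2$ to $2$, the exponent of $\tau^*$ takes every value between $2$ and $1$. The exponent $3/2$, usually attributed to cusps, appears at $\alpha=1$.

\subsection{Radiation from individual loops}

A mean could be dominated by very rare loops. We now bound this effect for equal kinks. Assume that $Ns^2\ge1$ and that $s$ and $x$ are below small absolute constants. We will show that
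\begin{equation}\label{prob}
\mathrm{Prob}\Big(\Gamma\ge\frac{cN^2s}{M\ell}\Big)\gtrsim\mathcal{B}^{-2},\qquad\mathcal{B}=1+\frac{\ln(1/s)}{Ns^2}.
\end{equation}

Let $\Gamma'\le\Gamma$ be the contribution of the frequencies $M/s\le\omega\le2M/s$. In this range $\theta\asymp s$ and $\Lambda(\theta)=\rho$. Equations \eqref{TS}, \eqref{Sbound} and \eqref{fbound} give $\E\Gamma'\asymp N^2s/(M\ell)$.

Next, write Eq.~\eqref{green} as $f=f_0-ih^{-1}\cL f$ and use the norm
\begin{equation}
\omega\sup\big[(s+p)|f|+(s+p)^2|\nabla f|\big].
\end{equation}
The operator $\cL$ commutes with rotations, and one jump changes $s+p$ by at most a factor of $2$. Thus $h^{-1}\cL$ has norm $O(\rho/\omega s^2)=O(x)$. The Neumann series converges, and $f$ obeys Eq.~\eqref{point} with $\theta=s$.

It follows that the quadratic variation of $\mathbf{m}$ grows at a mean rate at most of order $v(\be)=\rho s^2\omega^{-2}(s+p)^{-4}$. This function satisfies $\langle v\rangle\asymp\rho/\omega^2$ and $\|v\|^2\lesssim\langle v\rangle^2/s^2$. Since $v\ge0$, we also have $\|v_l\|^2\le(2l+1)\langle v\rangle^2$. Splitting the multipoles at $l=1/s$ and using Eq.~\eqref{eig}, we find
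\begin{equation}
\E\Big(\int_0^\ell\!v\,d\sigma\Big)^2\le\ell^2\langle v\rangle^2+2\ell\sum_{l\ge1}\frac{\|v_l\|^2}{\lambda_l}\lesssim\frac{N^2\mathcal{B}}{\omega^4}.
\end{equation}

The expected sum of the fourth powers of the jumps of $\mathbf{m}$ is $O(N/\omega^4s^2)$. The fourth moments of the boundary and closing terms are $O(1/\omega^4s^2)$. The Burkholder-Rosenthal inequality \cite{Burkholder} bounds the fourth moment of a martingale by the second moment of its predictable quadratic variation plus the expected sum of fourth powers of its jumps. Hence $\ell^4\,\E|\mathbf{I}_\pm|^4\lesssim N^2\mathcal{B}/\omega^4$.

By independence of the movers and Minkowski's inequality, $(\E\Gamma'^2)^{1/2}\lesssim\mathcal{B}\,\E\Gamma'$. The Paley-Zygmund inequality now gives Eq.~\eqref{prob}. In particular, when $Ns^2\gtrsim\ln(1/s)$, a fixed fraction of all loops radiates at a rate comparable to the mean.

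\section{Discussion and Conclusions}\label{s:disc}

We have determined how massive Kalb-Ramond radiation depends on the small-scale structure of a random loop. Equation~\eqref{main} covers every distribution of kinks in the model, and Eqs.~\eqref{dilute}, \eqref{dense} and \eqref{levy} give sharp asymptotics. The quadratic law found in Ref.~\cite{Rybak} is the dilute limit of this result. It fails at $N\sim(M\ell)^{2/3}$, where the same model yields the linear decay seen for network loops \cite{HLUU,BCFL}.

The results extend to a canonical scalar of mass $M$ with the coupling $-g_\varphi\int\varphi\,d\mathcal{A}$. In Eq.~\eqref{Gamma} one replaces $\eta^2$ by $g_\varphi^2/8\pi^2$ and the vector product by $\mathbf{I}_+\cdot\mathbf{I}_-$. Then $Q(a,b)$ becomes $a^2/2+b^2$, and all the proofs carry over. The two versions of $Q$ add up to $(a+b)^2$, for which $K=4\pi K_{00}=\pi^3$. Thus $5\pi^3/2$ becomes $3\pi^3/2$ in Eq.~\eqref{dilute}, while Eq.~\eqref{dense} is unchanged.

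This allows a comparison with Ref.~\cite{PR}. Its estimate for kink collisions is proportional to the product of the two sharpnesses, which gives $N^2s^4/(M\ell)$. The mean \eqref{dilute} is larger by a factor of order $s^{-3}$. The excess comes from quanta with $\omega\sim M/s$, emitted where the two tangents lie within an angle of order $s$ of each other. An efficiency of order one therefore requires neither a kink spacing nor a persistence length close to $1/M$.

These statements concern the thin-string model, and we have not shown that they account for the lattice results. We assumed independent movers and ignored reconnection, although the selection of non-self-intersecting loops constrains their shapes \cite{BOS}. Apart from Eq.~\eqref{prob}, our lower bounds refer to ensemble means, which need not describe a typical loop. A finite core is expected to modify the numerical coefficients and to cut off the logarithm in Eq.~\eqref{dense}. Finally, $\tau^*$ is the decay time for a given structure, and back-reaction should smooth that structure as the loop radiates. Whether a network replenishes kinks quickly enough to stay above the threshold \eqref{threshold} remains open. Measuring $\Lambda(\theta)$ on simulated loops would allow Eq.~\eqref{main} to be tested directly.

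\end{document}
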